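\documentclass[aip,jcp,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Probing the Dicke transition with one entangled pair:
Hong-Ou-Mandel interference without linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Hong-Ou-Mandel (HOM) signal obtained when one photon of an
entangled pair is reflected from the open Dicke model. The calculation holds
for any number $N$ of emitters and any coupling, does not linearize the sample,
and retains the light that the sample emits. For long counting windows, the
depth of the dip equals the squared overlap of the bi-photon amplitude with the
phase-conjugate response of the sample, divided by the number of emitted
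photons. This contribution is absent from the transmission-function formula and
outgrows it in proportion to the window. It survives only if the Schmidt number
of the pair grows in the same proportion. As $N\to\infty$, a matched
continuous-wave source gives a complete dip at every coupling below the
super-radiant threshold, whereas every fixed source gives no dip at or above it.
\end{abstract}

\maketitle

\section{Introduction}

Two photons that meet at a balanced beam splitter leave together if nothing
distinguishes them.\cite{HOM} A material placed in the path of one photon alters
this interference, and the altered dip has been used to measure
dephasing times.\cite{Kalashnikov,Rajib} Li \emph{et al.}\cite{Li} proposed that
the same arrangement could follow a symmetry-breaking transition. They
linearized the open Dicke model, represented it by a transmission function
$\mathcal{S}(\omega)$ acting on one photon of the pair, and related the
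coincidence rate to the polariton poles.

The theory of HOM spectroscopy has since been extended to
expansions in matter correlation functions,\cite{Dorfman,Asban} to a general
input/output formulation with at most one photon in each arm,\cite{Ko} and to
periodically modulated resonators.\cite{Bittner} For the Dicke model itself,
output and reflection spectra are known in the thermodynamic
limit.\cite{Dimer,Lamberto} These treatments do not give the HOM signal of a
Dicke sample near its transition, where two difficulties arise. First, the
counter-rotating terms make the sample emit continuously, so the idler meets
many photons at the beam splitter. Second, the linearized emission diverges at
threshold,\cite{Nagy,Oztop} and the nonlinearity at finite $N$ cannot be
neglected there.\cite{DallaTorre}

In this paper we remove both restrictions. We obtain the long-window HOM signal
of the full nonlinear model for an arbitrary bi-photon, identify the best
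bi-photon and the entanglement it needs, and show that the best dip depth of a
fixed source becomes a step function of the coupling as $N\to\infty$. The only
physical approximation is the Markov coupling of the cavity to the outside
field.\cite{GC} We first describe the counting statistics for a sample that
emits and then state the results. The proofs are in the Appendices.

\section{Interference of entangled photons with an emitting sample}

The signal photon is reflected from the sample and the idler passes through a
delay. The two arms are combined at a balanced beam splitter and sent to ideal
number-resolving counters, which are open for $0\le t\le T$. Let $b(t)$ and
$b_{\rm out}(t)$ be the signal field before and after the sample, and let $c(t)$
be the idler field. The ket $\ket0$ denotes vacuum in both arms together with a
purification of the steady state of the sample. The probe is
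\begin{equation}
\ket\psi=\int_0^T\!\!\int_0^T ds\,dt\,f(s,t)\,b^\dagger(s)c^\dagger(t)\ket0,
\qquad \iint|f|^2=1,
\end{equation}
where $f$ includes the delay.

From the counts $n_1,n_2$ we form $M=n_1+n_2$ and $K=n_1-n_2$. As an operator,
\begin{equation}
K=A+A^\dagger,\qquad A=\int_0^T dt\,c^\dagger(t)\,b_{\rm out}(t).
\end{equation}
Whatever the sample does, the joint distribution has two components
(Appendix~\ref{app:count}):
\begin{equation}
P(M,K)=p_+(M)\,\frac{K^2}{M}B_M(K)+p_-(M)\,B_{M-2}(K).
\label{mix}
\end{equation}
Here $B_M$ is the distribution of a sum of $M$ independent fair signs, and
$p_+(M)$ is the probability that there are $M$ photons and that the idler is
symmetric under exchange with all the others. The first component vanishes at
$n_1=n_2$. This node is the extended HOM effect, known for single-mode
fields\cite{Ou,Alsing} and understood in terms of
symmetry.\cite{Descamps} Its total weight is
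\begin{equation}
V=\sum_M p_+(M)=\Big\langle\frac{AA^\dagger}{M}\Big\rangle
=\Big\langle\frac{K^2-M+2}{2M}\Big\rangle .
\label{V}
\end{equation}

When $M$ is large, $x=K/\sqrt M$ has the limiting density
$(1-V+Vx^2)e^{-x^2/2}/\sqrt{2\pi}$, so we call $V$ the \emph{dip depth}. The last
expression in Eq.~\eqref{V} has a single-shot variance bounded independently of
$M$. Hence $O(\delta^{-2})$ pairs determine $V$ to accuracy $\delta$, however
bright the sample is. The mean coincidence count is
\begin{equation}
\av{n_1n_2}=\tfrac14\av{M^2-M+2}-\tfrac12\|A^\dagger\psi\|^2,
\label{coinc}
\end{equation}
and its first term depends only on the reduced state of the signal photon. For a
passive lossless sample, $M=2$ and Eq.~\eqref{coinc} equals $1-V$. This is the
coincidence formula of Ref.~\onlinecite{Li} with $|\mathcal S|=1$.

\section{Results}

The sample is the model of Ref.~\onlinecite{Li} with one cavity mode and
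collective spin $j=N/2$. With $\hbar=1$ and $\omega,\omega_0,\kappa,\lambda>0$,
\begin{align}
H&=\omega a^\dagger a+\omega_0J_z+\frac{2\lambda}{\sqrt N}(a+a^\dagger)J_x,\\
\LL\rho&=-i[H,\rho]+\kappa(2a\rho a^\dagger-a^\dagger a\rho-\rho a^\dagger a),
\qquad b_{\rm out}=b+\sqrt{2\kappa}\,a .
\end{align}
All frequencies refer to the frame of the laser that drives the
model.\cite{Dimer,Baumann} The threshold is
$\lambda_c^2=\omega_0\Omega^2/4\omega$, where $\Omega^2=\omega^2+\kappa^2$.

For each $N$ there is a unique steady state $\rho$ (Appendix~\ref{app:relax}).
Two of its properties enter the signal. One is the emitted flux
$\Phi=2\kappa\Tr(a^\dagger a\rho)>0$. The other is the phase-conjugate response,
defined by $v(t-s)=\bra0b(s)b_{\rm out}(t)\ket0$. It vanishes at negative times,
and the regression theorem\cite{GC} gives
\begin{equation}
v(t)=2\kappa\Tr\big\{a\,e^{\LL t}[a,\rho]\big\},\qquad t>0 .
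\label{v}
\end{equation}
Only the modes of $\LL$ that are odd under the Dicke parity contribute, and
these are the modes that carry the order parameter. Bessel's inequality gives
$\|v\|^2\equiv\int_0^\infty|v|^2dt\le\Phi$.

\medskip\noindent\textbf{Result 1 (signal at finite $N$).}
\emph{For every $N$ and $\lambda$ there is a function $\epsilon_N(T)$, tending
to zero as $T\to\infty$, such that every bi-photon amplitude $f$ satisfies}
\begin{equation}
0\le V-\frac1{\Phi T}\left|\iint ds\,dt\,f^*(s,t)\,v(t-s)\right|^2
\le\epsilon_N(T)
\label{main}
\end{equation}
\emph{and $\big|\,\|A^\dagger\psi\|^2-\Phi TV\big|\le T\epsilon_N(T)$.}
\medskip

The proof is in Appendix~\ref{app:io}. The HOM signal is a four-point function of
the fields, and the sample is not Gaussian. Nevertheless, only the two-point
function $v$ survives in a long window, even at $\lambda=\lambda_c$. Because the
error is uniform in $f$, we can optimize over sources and compare them.

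Consider first a continuous-wave source,
$f\propto e^{-i\Delta s}\phi(t-s-\tau)$ with $\|\phi\|=1$. Here $\tau$ is the
delay and $\Delta$ is the detuning of the down-conversion pump from twice the
drive frequency. Equation~\eqref{main} gives
\begin{equation}
\lim_{T\to\infty}V(\tau)=
\begin{cases}
\displaystyle\frac1\Phi\left|\int_0^\infty dt\,\phi^*(t-\tau)\,v(t)\right|^2,
&\Delta=0,\\[8pt]
0,&\Delta\ne0 .
\end{cases}
\label{cw}
\end{equation}
A pair centered on the cavity or exciton resonance, as in Ref.~\onlinecite{Li},
has $\Delta\neq0$, and the emission washes out its dip. At $\Delta=0$, the
interference term of Eq.~\eqref{coinc} is $-\Phi TV(\tau)/2+o(T)$. It grows with
the window, whereas a transmission-function formula remains bounded. By the
Cauchy-Schwarz inequality, the optimum over \emph{all} bi-photons is
\begin{equation}
\lim_{T\to\infty}\ \sup_fV=\|v\|^2/\Phi,
\label{opt}
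\end{equation}
and it is attained at $\Delta=\tau=0$ by $\phi\propto v$.

The dip requires entanglement. Let $f$ have Schmidt rank at most $d$, and split
$v$ at a time $\ell$. The early part defines an integral operator of norm at most
$\int_0^\ell|v|\le\sqrt{\ell\Phi}$, so its overlap with $f$ is at most
$\sqrt{d\ell\Phi}$. Bounding the late part by Cauchy-Schwarz gives
\begin{equation}
V\le\left[\sqrt{\frac{d\ell}{T}}
+\Big(\frac1\Phi\int_\ell^\infty|v|^2dt\Big)^{1/2}\right]^2+\epsilon_N(T).
\label{schmidt}
\end{equation}
By linearity the same bound holds for mixed states of Schmidt number $d$. Taking
$\ell=\sqrt{T/d}$ shows that $V\to0$ whenever $d=o(T)$, and in particular for
every separable pair. Conversely, $d\propto T$ suffices to come within any given
distance of Eq.~\eqref{opt}. To see this, divide the window into long blocks of
fixed length, keep the diagonal blocks of the kernel $v(t-s)$, and truncate each
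to a fixed rank.

We now let the ensemble grow. Define
\begin{equation}
D_\pm(z)=\big[(z+\kappa)^2+\omega^2\big](z^2+\omega_0^2)
\pm4\lambda^2\omega\omega_0,
\qquad
\int_0^\infty dt\,e^{-zt}v_\pm(t)=\pm\frac{4i\kappa\lambda^2\omega_0}{D_\pm(z)} .
\label{D}
\end{equation}
The functions $v_-$ and $v_+$ are the responses of the model linearized about
the unexcited and the fully inverted spin, respectively.

\medskip\noindent\textbf{Result 2 (the transition).}
\emph{Let $N\to\infty$ with the other parameters fixed. If $\lambda<\lambda_c$,
then}
\begin{equation}
\|v-v_-\|\to0,\qquad
\Phi\to\|v_-\|^2=\frac{\kappa\lambda^2}{\omega\omega_0(1-\lambda^2/\lambda_c^2)} .
\label{normal}
\end{equation}
\emph{If $\lambda\ge\lambda_c$, then $\Phi\to\infty$, while
$\int_0^\ell|v|^2dt\le C(1+\ell)^2$ with $C$ independent of $N$ and $\ell$.
Consequently, for continuous-wave sources,}
\begin{equation}
\sup_{\phi}\ \lim_{N\to\infty}\ \lim_{T\to\infty}V=
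\begin{cases}1,&\lambda<\lambda_c,\\ 0,&\lambda\ge\lambda_c .\end{cases}
\label{step}
\end{equation}

The limiting flux in Eq.~\eqref{normal} agrees with the familiar linearized
value.\cite{Oztop,DallaTorre} Appendix~\ref{app:dicke} derives it from the exact
steady state, which also requires excluding any weight near the inverted spin.

Below threshold, the matched source $\phi=v_-/\|v_-\|$ gives the interferogram
\begin{equation}
V(\tau)=\|v_-\|^{-4}\left|\int dt\,v_-^*(t-\tau)\,v_-(t)\right|^2 .
\end{equation}
Its frequencies and decay rates are set by the roots of $D_-$, the polariton
poles discussed in Ref.~\onlinecite{Li}. Close to threshold the wings fall as
$e^{-2\Gamma|\tau|}$, with
$\Gamma\simeq\Omega^2(1-\lambda^2/\lambda_c^2)/2\kappa$. The dip therefore widens
without losing depth as $\lambda\to\lambda_c$. Since the left inequality in
Eq.~\eqref{main} holds for every $T$, the value $V(0)\to1$ is reached however $N$
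and $T$ tend to infinity.

\section{Discussion}

Equation~\eqref{opt} has a simple meaning. The quantity $\|v\|^2$ is the part of
the emitted flux that is the linear phase conjugate of the incoming vacuum. A
signal photon stimulates this process, and at $\Delta=0$ the conjugate photon has
the frequency of the idler. The amplitudes from all Schmidt modes add coherently,
so a single pair can interfere with all $\Phi T$ emitted photons at once. In the
symmetric phase of a large ensemble, all of the emission is of this kind. At and
above threshold, the flux diverges while the response over any fixed time remains
bounded, and the dip closes.

Related ideas appear in quantum illumination. Lloyd\cite{Lloyd} found an
enhancement proportional to the dimension of an entangled pair. Guha and
Erkmen\cite{Guha} converted signal-idler correlations into a mean count
difference by adding a phase conjugator to the receiver. Here the conjugator is
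the nonlinear sample under study, the mean difference is zero, and the
information lies in the depth of a node.

Reference~\onlinecite{Li} suggested that entanglement should be advantageous in
this experiment. Equation~\eqref{schmidt} establishes that advantage among probes
with one photon per arm and a common long window. It does not establish an
advantage over all classical spectroscopy, because $v$ is a linear response that
a laser can also measure.

Two questions remain open. We have no rate for $\epsilon_N(T)$, and we expect the
upper bound in Eq.~\eqref{main} to require windows longer than the relaxation
time of the sample. Also, Eq.~\eqref{step} concerns sources that do not change
with $N$. At threshold the relaxation time is predicted to grow as
$\sqrt N$,\cite{DallaTorre} and a source with a comparable correlation time may
recover part of the dip. Equation~\eqref{cw} remains valid for such a source, but
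we have not evaluated it there.

\appendix

\section{Counting statistics at the beam splitter}
\label{app:count}

We use the SU(2) description of a beam splitter.\cite{Campos} Let $n$ and $n_c$
be the photon numbers of $b_{\rm out}$ and $c$ in the window, so that $M=n+n_c$.
The operators $A^\dagger$, $A$ and $(n-n_c)/2$ are the raising, lowering and $z$
components of a pseudo-spin that commutes with $M$. The difference $K$ is twice
its $x$ component.

A state with one idler photon and total number $M$ has weight $M/2-1$ and is
annihilated by $(A^\dagger)^2$. Its pseudo-spin is therefore $M/2$ or $M/2-1$. The
operator $AA^\dagger$ equals $M$ in the first case and $0$ in the second, so
$\Pi=AA^\dagger/M$ projects on the first.

In a highest-weight state of pseudo-spin $S$, the difference $K$ has the
distribution $B_{2S}$. The component with $S=M/2-1$ is such a state. The component
with $S=M/2$ has the form $M^{-1/2}A\ket\xi=M^{-1/2}K\ket\xi$, with $\ket\xi$ of
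highest weight, and so has the distribution $K^2B_M(K)/M$. There are no cross
terms, since $K$ conserves $S$. This proves Eq.~\eqref{mix}.

The second moments of $K$ in the two components are $M-2$ and $3M-2$. Together
with $n_1n_2=(M^2-K^2)/4$, these give Eqs.~\eqref{V} and \eqref{coinc}. The fourth
moments are at most $15M^2$, which bounds the single-shot variance.

The state $\ket0$ has no idler photon, so $A\ket0$ lies in the range of $\Pi$. Its
squared norm is $\bra0n\ket0=\Phi T$. Therefore
\begin{equation}
V=\|\Pi\psi\|^2\ge\frac{|\bra\psi A\ket0|^2}{\Phi T},
\qquad
\bra\psi A\ket0=\iint ds\,dt\,f^*(s,t)\,v(t-s),
\label{lower}
\end{equation}
which is the left inequality of Eq.~\eqref{main}.

\section{Relaxation of the sample}
\label{app:relax}

In this Appendix and the next, $N$ is fixed and constants may depend on it. Put
$q=(a+a^\dagger)/\sqrt2$, $u=J_x/\sqrt j$, $w=J_y/\sqrt j$ and $m=J_z/j$. The
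Langevin equation\cite{GC} of the cavity integrates to
\begin{equation}
a(t)=e^{-(\kappa+i\omega)(t-t')}a(t')
-\int_{t'}^tds\,e^{-(\kappa+i\omega)(t-s)}
\big[\sqrt{2\kappa}\,b(s)+i\sqrt2\,\lambda u(s)\big].
\label{sol}
\end{equation}
The operator $u$ is bounded. Thus, if a vector $\chi$ has at most one input photon
in $(t',t)$,
\begin{equation}
\|a(t)\chi\|\le\|a(t')\chi\|+C\|\chi\| .
\label{abound}
\end{equation}

We first show that $e^{\LL t}(\ket\xi\bra\xi)$ has no null vector when $t>0$ and
$\xi\neq0$. The argument is of the type used for supports of quantum Markov
semigroups.\cite{FR} Let $\GG=-iH-\kappa a^\dagger a$. It differs from
$-(\kappa+i\omega)a^\dagger a$ by terms of order $\sqrt{a^\dagger a+1}$. Hence
$e^{t\GG}$ is a holomorphic semigroup, and both it and its adjoint are injective.
The vector $\eta=e^{\kappa ta^\dagger a/2}e^{t\GG}\xi$ satisfies
\begin{equation}
\frac{d}{dt}\|\eta\|^2\le
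\bra\eta\big(-\kappa a^\dagger a+C_t\sqrt{a^\dagger a+1}\big)\ket\eta
\le C_t'\|\eta\|^2 ,
\end{equation}
so $e^{t\GG}\xi$ decays exponentially in photon number.

Suppose that $\chi$ is a null vector. Every term in the quantum-jump expansion of
$e^{\LL t}$ is positive, so
\begin{equation}
\bra\chi e^{(t-t_k)\GG}a\cdots a\,e^{(t_2-t_1)\GG}a\,e^{t_1\GG}\ket\xi=0
\end{equation}
for all $k\ge0$ and $0<t_1<\dots<t_k<t$. Differentiating in $t_i$ replaces the
$i$th factor $a$ by its commutator with $\GG$. We have
\[
[a,\GG]=-(\kappa+i\omega)a-i\sqrt2\lambda u,\qquad
[u,\GG]=-\omega_0w,\qquad [w,\GG]=\omega_0u-2\lambda qm .
\]
Each factor can therefore be replaced by any of $a,u,w,qm$. Letting all
$t_i\to t/2$, we find that $e^{t\GG^\dagger/2}\chi$ is orthogonal to every
polynomial in these operators applied to $e^{t\GG/2}\xi$. Now $u$ and $w$ generate
all spin matrices, and $qm$ then supplies $q$ and hence $a^\dagger$. The
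exponential decay allows us to sum the power series of any displacement operator.
Displacements and spin matrices act irreducibly, so $\chi=0$.

It follows that the evolved positive and negative parts of a nonzero traceless
Hermitian operator cannot have orthogonal supports. Its trace norm therefore
decreases strictly.

Sets of states with bounded mean photon number are precompact in trace norm. By
Eq.~\eqref{abound}, the orbit of a state with finite photon number is such a set.
Its time averages accumulate at a steady state $\rho$ of finite photon number. Any
limit point of the difference of two such orbits has constant norm under further
evolution, and so is zero. By linearity and density,
$e^{\LL t}\sigma\to\rho\Tr\sigma$ for every trace-class $\sigma$. The convergence
is uniform on precompact sets because the evolution is a contraction. In
particular, $\rho$ is unique and has no null vector. Thus $\Phi>0$, and
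$\Tr(u\rho)=0$ by parity.

We shall use relaxation in the following form. Let $\chi,\chi'$ have no input
photon in $[t_0,t_1]$. Let $O$ be built from the sample at time $t_0+L$ and the
input in $[t_0+L,t_1]$. Suppose that its vacuum average over this input is a
bounded sample operator $\tilde O$. Then
\begin{equation}
\big|\bra{\chi'}O\ket\chi-\av{\chi'|\chi}\bra0O\ket0\big|
\le\varepsilon(L)\,\|\tilde O\|\,\|\chi\|_{t_0}\|\chi'\|_{t_0},
\label{forget}
\end{equation}
where $\|\chi\|_{t_0}=\|\chi\|+\|a(t_0)\chi\|$ and $\varepsilon(L)\to0$ as
$L\to\infty$. Indeed, by the regression theorem the first term is
$\Tr(\tilde Oe^{\LL L}\sigma)$, where $\sigma$ is the reduction of
$\ket\chi\bra{\chi'}$ to the sample at time $t_0$. If both norms are at most one,
truncating $\sigma$ at $\Lambda$ photons changes it by at most $2/\sqrt\Lambda$ in
trace norm. These $\sigma$ thus form a precompact set, and Eq.~\eqref{forget}
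follows.

\section{Input/output analysis at finite $N$}
\label{app:io}

For $g\in L^2(0,T)$ write $\ket g=\int ds\,g(s)b^\dagger(s)\ket0$. For a Hermitian
sample operator $X$, define $R_X(t-s)=\bra0b(s)X(t)\ket0$. This kernel vanishes
for $s>t$ and is the one-photon amplitude of $X(t)\ket0$. Bessel's inequality
gives
\begin{equation}
\|R_X\|^2\le\Tr(X^2\rho).
\label{bessel}
\end{equation}

Let $Q=1-\ket0\bra0$. We shall prove that, uniformly in $f$,
\begin{equation}
\|QA^\dagger\psi\|^2=o(T),\qquad
{\rm Prob}\{M<(1-\delta)\Phi T\}\to0\quad\text{for each }\delta>0 .
\label{two}
\end{equation}
These two statements imply Result 1. The first says that
$\|A^\dagger\psi\|^2=|\bra\psi A\ket0|^2+o(T)$. Splitting Eq.~\eqref{V} according
to the value of $M$ gives
\[
V\le{\rm Prob}\{M<(1-\delta)\Phi T\}
+\frac{\|A^\dagger\psi\|^2}{(1-\delta)\Phi T}.
\]
We let $T\to\infty$ and then $\delta\to0$, and combine the outcome with
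Eq.~\eqref{lower}.

\subsection{Reduction to a bounded operator}

By Eq.~\eqref{sol},
\[
b_{\rm out}(t)=b_0(t)+\int_0^tds\,\mu(t-s)u(s),\qquad
\mu(t)=-2i\lambda\sqrt\kappa\,e^{-(\kappa+i\omega)t},
\]
where $b_0$ is the output field of an empty cavity. That field is canonical and
carries at most $1+\Tr(a^\dagger a\rho)$ photons on average. The inequality
$AA^\dagger\le M$ of Appendix~\ref{app:count}, applied to $b_0$, shows that its
contribution to $A^\dagger\psi$ has norm bounded independently of $T$ and $f$. The
remainder is
\begin{equation}
Z=\int_0^Tdt\,u(t)\ket{F_t},\qquad
F_t(s)=\int_t^Tdt'\,\mu^*(t'-t)f(s,t').
\end{equation}
Young's inequality gives $\int\|F_t\|^2dt\le4\lambda^2/\kappa$. We must bound
\begin{equation}
\|QZ\|^2=\iint dt'\,dt\;\mathcal C(t',t),\qquad
\mathcal C(t',t)=\bra{F_{t'}}u(t')\,Q\,u(t)\ket{F_t}.
\end{equation}

\subsection{Factorization}

The strip $|t-t'|\le2L$ contributes at most $CL$. By symmetry it remains to
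consider $t>t'+2L$. Put $t_0=(t+t')/2$ and $I=[t_0,t_0+L]$.

Let $g$ be $F_t$ with its part in $I\cup[t'-L,t']$ removed, and let $g'$ be
$F_{t'}$ with its part in $I$ removed. For fixed $t$, a given arrival time is
removed from $F_t$ only for a set of $t'$ of measure at most $3L$. Hence
$\iint\|F_t-g\|^2dt\,dt'\le CL$, and the same bound holds for $F_{t'}-g'$. By
Cauchy-Schwarz, these removals change $\iint\mathcal C$ by at most $C\sqrt{LT}$.

Split $g=g_<+g_>$ and $g'=g'_<+g'_>$ into the parts before and after $I$.
Abbreviate $u=u(t)$ and $u'=u(t')$, and note that $u'$ commutes with the input
after $t'$. We apply Eq.~\eqref{forget} with
\[
\chi=\ket{g_<}\text{ or }\ket0,\qquad \chi'=u'\ket{g'_<}\text{ or }u'\ket0,
\]
absorbing any later photon operators into $O$. The required norms are bounded by
Eq.~\eqref{abound}, since $u'$ commutes with $a(t')$. Up to errors
$C\varepsilon(L)\|g\|\|g'\|$, we obtain
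\begin{align*}
\bra{g'_<}u'u\ket{g_<}&\simeq\bra{g'_<}u'\ket{g_<}\bra0u\ket0=0,\\
\bra{g'_>}u'u\ket{g_>}&\simeq\bra0u'\ket0\bra{g'_>}u\ket{g_>}=0,\\
\bra{g'_>}u'u\ket{g_<}&\simeq\bra0u'\ket{g_<}\bra{g'_>}u\ket0,\\
\bra{g'_<}u'u\ket{g_>}&\simeq\bra{g'_<}u'\ket0\bra0u\ket{g_>}.
\end{align*}
By causality, the term subtracted by $Q$ is
$\bra{g'_<}u'\ket0\big(\bra0u\ket{g_>}+\bra0u\ket{g_<}\big)$. Its first part
cancels the last line.

Each of the two surviving terms contains $\bra0u'\ket{g_<}$ or
$\bra0u\ket{g_<}$. The function $g_<$ vanishes during the time $L$ preceding $t'$,
and also during the time $L$ preceding $t$. Both factors are thus at most
$\|g\|(\int_L^\infty|R_u|^2)^{1/2}$, and the integral tends to zero by
Eq.~\eqref{bessel}. Finally, $\iint\|g\|\|g'\|\,dt\,dt'\le CT$. Altogether,
\begin{equation}
\|QZ\|^2\le C\left[T\varepsilon(L)+T\Big(\int_L^\infty|R_u|^2\Big)^{1/2}
+\sqrt{LT}+L\right].
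\end{equation}
Dividing by $T$ and letting first $T$ and then $L$ tend to infinity proves the
first statement in Eq.~\eqref{two}.

\subsection{Number of emitted photons}

Let $\nu_k$ be the number of photons leaving the sample in $[k,k+1)$, for integers
$0\le k\le T-1$. Set
\[
y_k=\min(\nu_k,\Lambda)-\bra0\min(\nu_k,\Lambda)\ket0 .
\]
For an integer $L$, let $\chi_k$ be $\psi$ with the signal arrival times in
$[k-L,k+1]$ removed. Then $\sum_k\|\psi-\chi_k\|^2\le L+1$.

If $l\le k-L-1$, the output operator $y_l$ commutes with the sample and the input
from time $k-L$ onward. Equation~\eqref{forget}, with $O=y_k$, $\chi=\chi_k$ and
$\chi'=y_l\chi_k$, gives $|\bra{\chi_k}y_ly_k\ket{\chi_k}|\le C_\Lambda
\varepsilon(L)$. Summing over $l$ and $k$,
\begin{equation}
\frac1{T^2}\bra\psi\Big(\sum_ky_k\Big)^2\ket\psi
\le C_\Lambda\left[\varepsilon(L)+\sqrt{L/T}+L/T\right].
\end{equation}
Now $M\ge\sum_k\min(\nu_k,\Lambda)$, and $\bra0\min(\nu_k,\Lambda)\ket0$ increases
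to $\Phi$ as $\Lambda\to\infty$. Chebyshev's inequality gives the second statement
in Eq.~\eqref{two}. This completes the proof of Result 1.

\section{Dicke model for a large ensemble}
\label{app:dicke}

Constants are now independent of $N$. Let $p=(a-a^\dagger)/i\sqrt2$ and
$\pi=\omega p-\kappa q$. The exact Langevin equations are
\begin{equation}
\begin{aligned}
\dot q&=\pi-\sqrt\kappa\,(b+b^\dagger),\\
\dot\pi&=-\Omega^2q-2\kappa\pi-2\lambda\omega u
+\sqrt\kappa\,[(\kappa+i\omega)b+(\kappa-i\omega)b^\dagger],\\
\dot u&=-\omega_0w,\qquad
\dot w=\omega_0u-2\lambda mq,\qquad
\dot m=2\lambda wq/j .
\end{aligned}
\label{eom}
\end{equation}
Replacing $m$ by $\pm1$ in the first four equations gives linear systems with
characteristic polynomials $D_\pm$. We denote their kernels by $R_X^\pm$. Solving
these systems for the coefficient of $b^\dagger$ in $b_{\rm out}$ gives
Eq.~\eqref{D}.

Write $D_\pm=z^4+d_3z^3+d_2z^2+d_1z+d_0$. Then
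\[
d_3=2\kappa,\quad d_2=\Omega^2+\omega_0^2,\quad d_1=2\kappa\omega_0^2,\quad
d_0=\Omega^2\omega_0^2(1\pm\lambda^2/\lambda_c^2),
\]
and the Hurwitz determinant is
$\mathcal H=d_1d_2d_3-d_1^2-d_0d_3^2=\mp16\kappa^2\lambda^2\omega\omega_0$. Thus
$D_+$ always has a root with ${\rm Re}\,z\ge0$, and $D_-$ has one exactly when
$\lambda\ge\lambda_c$. The numerators in Eq.~\eqref{D} are constant, so in these
cases $v_\pm$ is not square integrable. In the stable case, the standard formula
\[
\int_{-\infty}^\infty\frac{d\nu}{|D_-(i\nu)|^2}
\Big/\int_{-\infty}^\infty\frac{2\,d\nu}{1+\nu^2}
=\frac{d_2d_3-d_1}{2d_0\mathcal H}
\]
and Parseval's identity give the value of $\|v_-\|^2$ in Eq.~\eqref{normal}.

\subsection{Exact steady-state identities}

Write $(X,Y)={\rm Re}\Tr(XY\rho)$ and $\sigma_X^2=(X,X)$. Stationarity of $m$ and
of $qu$ gives $(q,w)=(\pi,u)=0$. Stationarity of $q^2$ and $\pi^2$ then gives
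\begin{equation}
(q,\pi)=-\kappa/2,\qquad \sigma_\pi^2=\Omega^2/2,
\qquad\text{and hence}\qquad
\Phi=\frac{\kappa\Omega^2}{\omega^2}\Big(\sigma_q^2-\frac12\Big).
\label{id1}
\end{equation}
Stationarity of $q\pi$, $qw$, $\pi u$ and $uw$ gives, in that order,
\begin{align}
\Omega^2(\sigma_q^2-\tfrac12)&=-2\lambda\omega\,(q,u),\label{id2}\\
2\lambda\av{q^2m}&=(\pi,w)+\omega_0(q,u),\label{id3}\\
2\lambda\omega\,\sigma_u^2&=-\Omega^2(q,u)-\omega_0(\pi,w),\label{id4}\\
\omega_0\sigma_w^2&=\omega_0\sigma_u^2-2\lambda\,(u,mq).\label{id5}
\end{align}
Since $|m|\le1$, Eq.~\eqref{id5} implies
$\sigma_w\le\sigma_u+\lambda\sigma_q/\omega_0$. Equation~\eqref{id4} then implies
\begin{equation}
\sigma_u+\sigma_w\le C(1+\sigma_q).
\label{uw}
\end{equation}
With $r=\lambda_c^2/\lambda^2$, Eqs.~\eqref{id2} and \eqref{id3} yield
\begin{equation}
(r-1)\,\sigma_q^2\le\av{q^2(m+r)}=\frac r2+\frac{(\pi,w)}{2\lambda}.
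\label{key}
\end{equation}
The right side is at most $C(1+\sigma_q)$. Therefore $\Phi$ is bounded uniformly
in $N$ when $\lambda<\lambda_c$.

\subsection{Consequences of a bounded flux}

For any $\lambda$, take a sequence $N\to\infty$ along which $\Phi$ is bounded. By
Eqs.~\eqref{id1} and \eqref{uw}, all four of
$\sigma_q,\sigma_\pi,\sigma_u,\sigma_w$ are bounded. The spin-length identity
$1-m^2=(u^2+w^2-1)/j$ then shows that $\av{1-m^2}\to0$.

Let $P_+$ project on $m(0)>0$, and let $P_-=1-P_+$. Pass to a subsequence on which
$\av{P_\pm}\to\alpha_\pm$. For a normalized function $h$ on a fixed interval
$[0,t]$, put
\[
\chi_\pm=\int ds\,h(s)b^\dagger(s)P_\pm\ket0 .
\]
The projectors commute with $q$, $\pi$ and $u^2+w^2$, so $\|X(0)\chi_\pm\|\le C$
for $X=q,\pi,u,w$. Gronwall's inequality applied to Eq.~\eqref{eom}, with
$|m|\le1$, extends this bound to $[0,t]$. The operator norm of $w$ is $\sqrt j$,
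so the equation for $m$ gives
\begin{equation}
\|(m(s)\mp1)\chi_\pm\|\le\av{1-m^2}^{1/2}+C_t/\sqrt j\to0,\qquad 0\le s\le t .
\end{equation}
Hence $\bra{\chi_\pm}m(s)q(s)\ket0$ may be replaced by
$\pm\bra{\chi_\pm}q(s)\ket0$, with an error at most $\sigma_q$ times this
quantity.

The matrix elements $\bra{\chi_\pm}X(s)\ket0$ start at zero. Up to a vanishing
error they obey the linear equations, with $b^\dagger(s)$ replaced by
$\av{P_\pm}h^*(s)$ and $b(s)$ by zero. It follows that
\begin{equation}
\bra{\chi_\pm}X(t)\ket0\to\alpha_\pm\int_0^tds\,h^*(s)\,R^\pm_X(t-s).
\label{weak}
\end{equation}
Apply this to the combination $\sqrt{2\kappa}\,a$, for which the left side has
modulus at most $\sqrt\Phi$. Optimizing over $h$ gives
\begin{equation}
\alpha_\pm^2\int_0^t|v_\pm|^2\le\limsup\Phi\qquad\text{for every }t .
\label{excl}
\end{equation}
Since $v_+$ is not square integrable, $\alpha_+=0$ and $\alpha_-=1$.

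\subsection{At and above threshold}

If $\lambda\ge\lambda_c$, then $v_-$ is not square integrable either, which
contradicts Eq.~\eqref{excl}. No subsequence can have bounded flux, so
$\Phi\to\infty$.

For every $N$, Eqs.~\eqref{bessel} and \eqref{id1} give
$\|R_\pi\|^2\le\Omega^2/2$. The equation for $q$ gives
$R_q(t)=-\sqrt\kappa+\int_0^tR_\pi$, so $|R_q(t)|\le C(1+\sqrt t)$. Since
\[
v=\sqrt\kappa\,\big[(1+i\kappa/\omega)R_q+(i/\omega)R_\pi\big],
\]
we obtain $\int_0^\ell|v|^2\le C(1+\ell)^2$. Splitting the integral in
Eq.~\eqref{cw} at $t=\ell$ now gives
\begin{equation}
\lim_{T\to\infty}\sqrt V\le\frac{C(1+\ell)}{\sqrt\Phi}
+\Big(\int_\ell^\infty|\phi(t-\tau)|^2dt\Big)^{1/2}.
\end{equation}
Letting $N\to\infty$ and then $\ell\to\infty$ proves the second line of
Eq.~\eqref{step}.

\subsection{Below threshold}

Here $\Phi$ is bounded, and every subsequential limit has $\alpha_-=1$. Adding the
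two cases of Eq.~\eqref{weak} and using Eq.~\eqref{bessel}, we see that
$R_X\to R_X^-$ and $v\to v_-$ weakly in $L^2(0,\infty)$.

The linear system with $m=-1$ is stable. The quantities
$(X,Y)_-={\rm Re}\int_0^\infty R_X^{-*}R_Y^-\,dt$ solve its Lyapunov equation,
that is, its stationarity equations for second moments. The equations for $u^2$,
$w^2$ and $qu$ give $(u,w)_-=(q,w)_-=(\pi,u)_-=0$. Those for $q^2$, $\pi^2$ and
$\pi w$ then give
\begin{equation}
(q,\pi)_-=-\kappa/2,\qquad\|R_\pi^-\|^2=\Omega^2/2,\qquad(\pi,w)_-=-\lambda/2 .
\end{equation}

The limiting one-photon amplitude of $\pi$ thus accounts for the whole of the
exact variance $\sigma_\pi^2=\Omega^2/2$. More precisely, let $\ket{h_t}$ be the
one-photon vector with amplitude $R_\pi^-(t-s)$ on $0\le s\le t$. Weak convergence
gives
\begin{equation}
\lim_{N\to\infty}\big\|\pi(t)\ket0-\ket{h_t}\big\|^2=\int_t^\infty|R^-_\pi|^2,
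\qquad
\lim_{N\to\infty}\bra{h_t}w(t)\ket0=\int_0^tR_\pi^{-*}R_w^- .
\end{equation}
Because $\sigma_w$ is bounded, letting $t\to\infty$ shows that
$(\pi,w)\to-\lambda/2$. Inserting this in Eq.~\eqref{key} and using
Eq.~\eqref{id1}, we find
\begin{equation}
\limsup_{N\to\infty}\Phi\le\frac{\kappa\Omega^2}{4\omega^2(r-1)}=\|v_-\|^2 .
\end{equation}
On the other hand, $\|v\|^2\le\Phi$, and weak convergence gives
$\liminf\|v\|\ge\|v_-\|$. Both $\Phi$ and $\|v\|^2$ therefore converge to
$\|v_-\|^2$, and $v$ converges to $v_-$ in norm. This proves Eq.~\eqref{normal}.
Choosing $\phi=v_-/\|v_-\|$ in Eq.~\eqref{cw} gives the first line of
Eq.~\eqref{step} and completes the proof of Result 2.

\end{document}
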